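# A short proof of the Hubert–Lelièvre two-orbit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubert and Lelièvre proved that the surfaces in $\mathcal H(2)$ tiled by a prime number $n\ge5$ of squares lie on exactly two Teichmüller discs. We give a short, self-contained proof based on one cut-and-paste move and one permutation identity. The same argument classifies the primitive surfaces for every $n$, which is a theorem of McMullen. It needs no estimates and no machine verification.

## 1. Introduction

An *origami*, or square-tiled surface, is a connected translation surface glued from $n$ unit squares. It lies in $\mathcal H(2)$ if it has a single cone point, of angle $6\pi$; it then has genus two. The *periods* of an origami $S$ are the displacement vectors of its closed curves. They form a finite-index subgroup $\operatorname{Per}(S)\subset\mathbb Z^2$, and $S$ is *primitive* if $\operatorname{Per}(S)=\mathbb Z^2$.

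**Theorem A** (Hubert–Lelièvre [HL, Theorem 1.1]). *For every prime $n\ge5$, the $n$-square origamis in $\mathcal H(2)$ lie in exactly two $\mathrm{SL}_2(\mathbb R)$-orbits.*

**Theorem B** (McMullen [Mc]). *The primitive $n$-square origamis in $\mathcal H(2)$ form one $\mathrm{SL}_2(\mathbb Z)$-orbit if $n=3$ or $n\ge4$ is even, and two orbits if $n\ge5$ is odd.*

Theorem B implies Theorem A. Indeed, integration gives a branched cover $S\to\mathbb R^2/\operatorname{Per}(S)$ of degree $n/[\mathbb Z^2:\operatorname{Per}(S)]$. This degree exceeds $1$ because $S$ has genus two, so $S$ is primitive when $n$ is prime. Moreover, a matrix in $\mathrm{SL}_2(\mathbb R)$ carrying one primitive origami to another preserves $\mathbb Z^2$, and so lies in $\mathrm{SL}_2(\mathbb Z)$. We prove Theorem B from scratch.

### Previous proofs

I know of two proofs; Jeffreys and Matheus [JM] give a recent analysis of both.

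The proof in [HL] has three stages. A case analysis of Weierstrass points separates the orbits. An induction on height, with four cases, reaches a one-cylinder surface. About ten further changes of direction, each analysed separately, connect the one-cylinder surfaces. The last two stages use that $n$ is prime.

The proof in [Mc] also covers non-arithmetic Veech surfaces. It uses real multiplication to encode splittings by integer prototypes, and passes to reduced prototypes by "butterfly moves". It connects the reduced prototypes using bounds for small integers coprime to a given one, together with a direct check of small discriminants, some of which are exceptional.

### What is new

The contribution is the proof, not the theorems. Its main new ingredient is the formula
$$C(a,b,c)\sim L_{c+\gcd(a,b)}$$
of Lemma 5, which names an L-shaped origami in the orbit of each primitive one-cylinder origami. The orbit of the left side is visibly invariant under cyclic permutation of $a,b,c$. This gives relations between L-shaped origamis. With one permutation identity, these relations settle connectivity, the longest part of both earlier proofs, in a few lines and for all $n$ at once.

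Several ideas are borrowed, and all of them are proved below in the form needed.

- Lemma 1 is the standard list of separatrix diagrams [Zo, HL].
- Lemma 3 is a case of McMullen's butterfly move. Proposition 4 is his reduction to reduced prototypes, proved here without prototypes or real multiplication.
- Viewing $C(a,b,c)$ vertically comes from [HL, §5.3.1], and Lemma 6 is an algebraic version of [HL, §5.3.2].
- Separating the orbits by signs of permutations is the simplest case of the monodromy invariant studied by Zmiaikou [Zm].

## 2. Origamis and splittings

Fix $n\ge3$, and write $S\sim S'$ when $S$ and $S'$ lie in the same $\mathrm{SL}_2(\mathbb Z)$-orbit.

We use the usual description of an origami as a transitive pair $(x,y)$ of permutations of its squares, up to simultaneous conjugation. Here $x$ gives the right neighbour and $y$ the upper neighbour, and products are composed from right to left. The origami lies in $\mathcal H(2)$ exactly when $xyx^{-1}y^{-1}$ is a $3$-cycle.

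The two elementary shears generate $\mathrm{SL}_2(\mathbb Z)$ and act by
$$(x,y)\mapsto(x,yx^{-1}),\qquad (x,y)\mapsto(xy^{-1},y).\tag{1}$$
So, within an orbit, we may multiply either permutation by a power of the other. Multiplying on the left or on the right gives conjugate pairs. A quarter turn sends $(x,y)$ to $(y,x^{-1})$.

### Two families in $\mathcal H(2)$

For $2\le p\le n-1$, let $L_p$ be a row of $p$ squares with a column of $n-p$ further squares on top of the first:
$$x=(1,2,\dots,p),\qquad y=(1,p+1,p+2,\dots,n).$$
It has the periods $(1,0)$ and $(0,1)$, so it is primitive.

For positive integers with $a+b+c=n$, let $C(a,b,c)$ be the following $n\times1$ rectangle. The edges $A,B,C$ have lengths $a,b,c$. Edges with the same label are glued, as are the two vertical sides.

```
     B       A        C
  +-----+---------+-------+
  |               :       |
  +---------+-----+-------+
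       A       B      C
```

This is a cylinder of height one whose top carries the three bottom edges in reversed cyclic order. The horizontal shear slides the top by one unit relative to the bottom. The orbit of such a surface therefore depends only on the cyclic sequence of lengths. In particular,
$$C(a,b,c)\sim C(b,c,a).\tag{2}$$

### Splittings

Write $u\wedge w=\det(u,w)$, and let $P(u,w)$ be the parallelogram spanned by $u$ and $w$. Let $\Lambda\subset\mathbb Z^2$ have finite index. Take $u,w\in\mathbb Z^2$ such that $u\wedge w>0$ and the segment $[0,u]$ embeds in the torus $\mathbb R^2/\Lambda$.

Slit the torus along this segment. Glue the two $u$-sides of $P(u,w)$ to the two lips of the slit, and glue its two $w$-sides to each other, all by translations. This inserts a cylinder into the slit. We call $(\Lambda,u,w)$ a *splitting* of the resulting origami. Its *gap* is the positive integer $\theta$ defined by
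$$u\wedge\Lambda=\theta\mathbb Z .$$
The group $\mathrm{SL}_2(\mathbb Z)$ carries splittings to splittings and preserves gaps.

For example, the part of $C(a,b,c)$ to the right of the dotted line is a cylinder inserted into the torus formed by the part to the left. So $C(a,b,c)$ has the splitting
$$\Lambda=\langle(a+b,0),(b,1)\rangle,\quad u=(0,-1),\quad w=(c,0),\quad\text{with gap }\gcd(a,b).\tag{3}$$

**Lemma 1.** *An origami in $\mathcal H(2)$ has one or two horizontal cylinders. If it has two, it has a splitting in which the narrower cylinder is inserted into a torus formed by the wider one. If it has one and is primitive, it is equivalent to some $C(a,b,c)$. In particular, every primitive origami in $\mathcal H(2)$ has a splitting.*

*Proof.* List the horizontal rays at the cone point counterclockwise as $r_0,\ell_0,r_1,\ell_1,r_2,\ell_2$, where the $r_i$ point right and indices lie in $\mathbb Z/3$. The horizontal path leaving along $r_i$ returns along some $\ell_{\sigma(i)}$; call this saddle connection $s_i$. Cutting along $s_0,s_1,s_2$ gives the horizontal cylinders.

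Along the bottom of a cylinder, $s_i$ is followed by $s_{\sigma(i)}$. Along the top, it is followed by $s_{\sigma(i)+1}$. Hence the permutations $\sigma$ and $i\mapsto\sigma(i)+1$ have equally many cycles. This excludes $\sigma(i)=i$ and $\sigma(i)=i-1$, and leaves two cases.

If $\sigma(i)=i+1$, there is one cylinder, with bottom $s_0s_1s_2$ and top $s_0s_2s_1$. Its height divides the second coordinate of every period. If the origami is primitive, the height is therefore $1$, and a shear takes it to some $C(a,b,c)$.

Otherwise $\sigma$ is a transposition, and after relabelling cyclically $\sigma=(0,1)$. The bottoms are $s_0s_1$ and $s_2$, and the tops are $s_0s_2$ and $s_1$. Comparing lengths, the wider cylinder has bottom $s_0s_1$ and top $s_0s_2$, and the narrower has bottom $s_2$ and top $s_1$. Removing the narrower cylinder leaves a slit torus with lips $s_1$ and $s_2$. ∎

Below, a *$p$-cycle* is understood to fix the other $n-p$ points.

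**Lemma 2** (recognising $L_p$). *Let $S=(x,y)$ be an origami in $\mathcal H(2)$.*

*(i) If $S$ has a splitting of gap $1$ whose torus has area $p$, then $S\sim L_p$.*

*(ii) If $x$ or $y$ is a $p$-cycle with $1<p<n$, then $S\sim L_p$.*

*Proof.* (i) Choose $v\in\Lambda$ with $u\wedge v=1$. After applying an element of $\mathrm{SL}_2(\mathbb Z)$, we have $u=(1,0)$ and $v=(0,1)$. Then $\Lambda=p\mathbb Z\times\mathbb Z$, so the torus is a row of $p$ squares. The inserted cylinder has circumference $1$, so it is a column of $n-p$ squares. This is $L_p$.

(ii) After a quarter turn if necessary, $x$ is a $p$-cycle. So $S$ has one row of length $p$ and $n-p\ge1$ rows of length $1$. By Lemma 1 it has a splitting with $u=(1,0)$ whose torus is formed by the single long row. This splitting has gap $1$, and (i) applies. ∎

## 3. Every primitive origami is equivalent to some $L_p$

Given a splitting $(\Lambda,u,w)$, let $e=\lambda u$ be the generator of $\Lambda\cap\mathbb Ru$ with $\lambda>0$. The number $\lambda$ is rational, and $\lambda>1$ because the slit is embedded.

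**Lemma 3** (switching). *Let $(\Lambda,u,w)$ be a splitting of $S$ with gap $\theta$, and let $v\in\Lambda$ satisfy $u\wedge v=\theta$. Then*
$$\bigl(\langle u,v+w\rangle,\ v,\ u-e\bigr)$$
*is also a splitting of $S$, with gap $\gcd(\theta,v\wedge w)$. Moreover $\operatorname{Per}(S)\subset\langle u,v,w,e\rangle$.*

We call this the *switch along $v$*.

*Proof.* The vectors $e,v$ form a basis of $\Lambda$. Cut the torus open to $P(e,v)$, so that the lips of the slit are the initial parts of its bottom and top sides. Placing $P(u,w)$ on top presents $S$ as three parallelograms, with each outer edge glued to the one facing it. The picture is schematic: $v$ and $w$ need not be parallel.

```
          u
      +-------+
    w |       | w
      +.......+-----------+
    v |       :           | v
      +-------+-----------+
          u       e - u
```

Every closed curve can be pushed onto the edges of the parallelograms. This gives the claim about periods.

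The two left parallelograms together form a fundamental domain for $\langle u,v+w\rangle$. They carry all the gluings of the corresponding torus except the one between the two $v$-sides. So they form that torus, slit along $[0,v]$. The slit is embedded because $0<u\wedge v<u\wedge(v+w)$.

The right parallelogram is a translate of $P(v,u-e)$, and $v\wedge(u-e)=(\lambda-1)\theta>0$. Its $v$-sides are glued to the lips of the new slit, and its other two sides to each other. This is the stated splitting. Its gap is $\gcd(v\wedge u,\ v\wedge(v+w))=\gcd(\theta,v\wedge w)$. ∎

**Proposition 4.** *Every primitive origami $S$ in $\mathcal H(2)$ is equivalent to some $L_p$.*

*Proof.* By Lemma 1, $S$ has a splitting. Choose one, $(\Lambda,u,w)$, with the smallest gap $\theta$. By Lemma 2(i) it suffices to show that $\theta=1$.

Take $v\in\Lambda$ with $u\wedge v=\theta$. We can switch along $v$ and along $v+e$. By minimality both new gaps equal $\theta$, so $\theta$ divides $v\wedge w$ and $(v+e)\wedge w$. Thus every splitting of $S$ of minimal gap satisfies
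$$\Lambda\wedge w\subset\theta\mathbb Z.\tag{4}$$

Write $w=\kappa u+\mu v$ with $\kappa,\mu\in\mathbb Q$. Apply (4) to our splitting and to its switch along $v$, which also has minimal gap. We find that
$$\frac{v\wedge w}{\theta}=-\kappa,\qquad \frac{e\wedge w}{\theta}=\lambda\mu,\qquad \frac{(v+w)\wedge(u-e)}{\theta}=\lambda\mu+\lambda-\mu-1$$
are integers. Hence the monic polynomial $(X-\lambda)(X+\mu)$ has integer coefficients, and its rational roots $\lambda$ and $-\mu$ are integers.

So $e$ and $w$ lie in $\langle u,v\rangle$. By Lemma 3, $\mathbb Z^2=\operatorname{Per}(S)\subset\langle u,v\rangle$, and therefore $\theta=u\wedge v=1$. ∎

## 4. Two relations

**Lemma 5.** *If $\gcd(a,b,c)=1$, then $C(a,b,c)\sim L_{c+\gcd(a,b)}$.*

*Proof.* Put $d=\gcd(a,b)$ and $m=(a+b)/d$, so that $b/d$ is invertible modulo $m$. By the Chinese remainder theorem, choose $t$ such that $t\,(b/d)\equiv1\pmod m$ and $t\equiv1$ modulo each prime dividing $d$ but not $m$. Then $\gcd(t,d)=1$ and $tb\equiv d\pmod{a+b}$.

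The last congruence says that $v=(d,t)$ lies in the lattice of the splitting (3). Since $u\wedge v=d$, we can switch along $v$. The new gap is $\gcd(d,ct)=1$, and the new torus has area $u\wedge(v+w)=d+c$. Apply Lemma 2(i). ∎

**Lemma 6.** *If $0<2k<n$ and $\gcd(k,n)=1$, then $L_{2k}\sim L_2$.*

*Proof.* Number the squares $0,\dots,n-1$, and put
$$z=(0,1,\dots,n-1),\quad \tau=(0,k),\quad \alpha=(0,\dots,k-1),\quad \beta=(k,\dots,n-1).$$
Then $\tau z=\alpha\beta$. The pair $(z^k,\tau)$ is an origami in $\mathcal H(2)$, because $z^k$ is an $n$-cycle and the commutator $(k,2k)(0,k)$ is a $3$-cycle.

Since $\gcd(k,n)=1$, the permutation $z$ is a power of $z^k$. Since $\alpha$ and $\beta$ commute and have coprime orders, $\alpha\beta^{-k}$ is a power of $\alpha\beta$. So by (1),
$$(z^k,\tau)\sim(z^k,\tau z)=(z^k,\alpha\beta)\sim(\alpha\beta^{-k}z^k,\ \alpha\beta).$$

The permutation $\beta^{-k}z^k$ exchanges $i$ and $n-k+i$ for $0\le i<k$, and fixes everything else. Therefore
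$$\alpha\beta^{-k}z^k=(0,\ n-k,\ 1,\ n-k+1,\ \dots,\ k-1,\ n-1)$$
is a $2k$-cycle. By Lemma 2(ii), the first pair in the chain is equivalent to $L_2$ and the last to $L_{2k}$. ∎

## 5. Proof of Theorem B

**There are at most two orbits.** By Proposition 4 it suffices to consider the surfaces $L_p$. Lemma 5 and (2) give
$$L_p\sim C(1,\,n-p,\,p-1)\sim C(n-p,\,p-1,\,1)\sim L_{d+1},\tag{5}$$
where $d=\gcd(n-p,p-1)$. Note that $d$ divides $n-1$ and that $n-d\ge2$.

Suppose that $n-d$ is odd. Then $n-d-2$ is positive, odd, and congruent to $-1$ modulo $d$. So Lemma 5 and (2) give
$$L_{d+1}\sim C(2,\,n-d-2,\,d)\sim C(n-d-2,\,d,\,2)\sim L_3 .$$

Suppose that $n-d=2k$ is even. Then $\gcd(k,n)=1$, because $\gcd(d,n)=1$. The permutation $y$ of $L_{d+1}$ is a $2k$-cycle, so Lemmas 2(ii) and 6 give
$$L_{d+1}\sim L_{2k}\sim L_2 .$$

**The exact number.** If $n=3$, the only $L_p$ is $L_2$. If $n\ge4$ is even, then (5) with $p=3$ has $d=1$, so $L_3\sim L_2$. In both cases there is one orbit.

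If $n\ge5$ is odd, the two permutations of $L_3$ are cycles of odd lengths $3$ and $n-2$, so both are even. This property is preserved by conjugation and by the moves (1) and their inverses. It fails for $L_2$, where $x$ is a transposition. So $L_2\not\sim L_3$, and there are exactly two orbits.

This proves Theorem B, and with it Theorem A. ∎

**Remark.** The proof also identifies the orbits. For odd $n\ge5$, a primitive origami $(x,y)$ in $\mathcal H(2)$ is equivalent to $L_3$ if $x$ and $y$ are both even, and to $L_2$ otherwise. In the notation of [HL], $L_2\sim L_{n-1}$ generates the disc $D_A(n)$ and $L_3\sim L_{n-2}$ generates $D_B(n)$. By Proposition 4 and (5), every primitive origami in $\mathcal H(2)$ also has a one-cylinder direction.

## References

[HL] P. Hubert and S. Lelièvre, *Prime arithmetic Teichmüller discs in $\mathcal H(2)$*, Israel J. Math. 151 (2006), 281–321; arXiv:math/0401056.

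[JM] L. Jeffreys and C. Matheus, *Diameter bounds for $\mathrm{SL}(2,\mathbb Z)$-orbits of origamis in $\mathcal H(2)$ and the Prym loci in $\mathcal H(4)$ and $\mathcal H(6)$*, arXiv:2502.10358.

[Mc] C. T. McMullen, *Teichmüller curves in genus two: discriminant and spin*, Math. Ann. 333 (2005), 87–130.

[Zm] D. Zmiaikou, *Origamis and permutation groups*, Ph.D. thesis, Université Paris-Sud, 2011.

[Zo] A. Zorich, *Square tiled surfaces and Teichmüller volumes of the moduli spaces of abelian differentials*, in *Rigidity in Dynamics and Geometry (Cambridge, 2000)*, Springer, 2002, 459–471.
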